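\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\jt}{\jap{t}}
\newcommand{\js}{\jap{s}}
\newcommand{\jx}{\jap{x}}
\newcommand{\jD}{\jap{D}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\hf}{\frac12}
\newcommand{\thf}{\frac32}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
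\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short proof of decay near the cubic Klein-Gordon soliton]{A short proof of long-time decay near the soliton of the \\ 1D focusing cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"uhrmann and Schlag proved that even, localized perturbations of size $\eps$ of the soliton of the focusing cubic Klein-Gordon equation on the line, once corrected along the unstable direction, decay like $\eps t^{-1/2}\log t$ until time $\exp(c\eps^{-1/3})$. We give a short, self-contained proof. It also removes the logarithm, reaches time $\exp(c/\eps)$, and needs two fewer derivatives of the data.

The argument propagates half a derivative of the profile in the rapidity variable. Localized quadratic terms have this regularity by Plancherel's theorem in time, and cubic terms inherit it from the Leibniz rule for the Lorentz boost. No normal form and no analysis of resonant frequencies is required.
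\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}

The function $Q(x)=\sqrt2\sech(x)$ is a static solution of the focusing cubic Klein-Gordon equation
\begin{equation}\label{equ:KG}
 (\pt^2-\px^2+1)\phi=\phi^3, \quad (t,x)\in\bbR\times\bbR.
\end{equation}
We study real, even solutions near $Q$. In terms of $\varphi:=\phi-Q$, equation \eqref{equ:KG} reads
\begin{equation}\label{equ:pert}
 (\pt^2+L)\varphi=3Q\varphi^2+\varphi^3, \qquad L:=-\px^2-6\sech^2(x)+1.
\end{equation}
The operator $L$ has the normalized eigenfunctions
\[
 Y_0=\sqrt{3/4}\,\sech^2(x), \qquad Y_1=\sqrt{3/2}\,\sech(x)\tanh(x),
\]
with eigenvalues $-\nu^2$ and $0$, where $\nu:=\sqrt3$. Parity removes $Y_1$ from the problem. The mode $Y_0$ is exponentially unstable, so one parameter of the data has to be tuned. In addition, the bounded even function $1-\frac32\sech^2(x)$ is a resonance at the edge of the continuous spectrum $[1,\infty)$. Because of it, linear waves in general decay no faster than $t^{-1/2}$, even on compact sets.

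We prove the following.

\begin{theorem}\label{thm:main}
There are absolute constants $\eps_0,c\in(0,1)$ and $C\ge1$ for which the following holds. Let $0<\eps\le\eps_0$, and let $(\varphi_0,\varphi_1)$ be real and even with
\begin{equation}\label{equ:hyp}
 \|\jx(\varphi_0,\varphi_1)\|_{H^2\times H^1}\le\eps, \qquad \jap{Y_0,\nu\varphi_0+\varphi_1}=0.
\end{equation}
Then for some $d\in\bbR$ with $|d|\le\eps^{3/2}$, the solution of \eqref{equ:KG} with
\begin{equation}\label{equ:data}
 (\phi,\pt\phi)|_{t=0}=(Q,0)+(\varphi_0,\varphi_1)+d\,(Y_0,\nu Y_0)
\end{equation}
exists on $[0,\exp(c/\eps)]$ and obeys
\begin{equation}\label{equ:decay}
 \|\phi(t)-Q\|_{L^\infty}\le C\eps\jt^{-\hf}, \qquad 0\le t\le\exp(c/\eps).
\end{equation}
\end{theorem}

\begin{remark}
The theorem of L\"uhrmann and Schlag \cite[Theorem 1.2]{LS2} takes $\eps$ to be the norm $\|\jx(\varphi_0,\varphi_1)\|_{H^4\times H^3}$, and asserts the bound $C\eps\jt^{-1/2}\log(2+t)$ for $0\le t\le\exp(c\eps^{-1/3})$ and some $|d|\le C\eps^{3/2}$. It is contained in Theorem~\ref{thm:main}, since $\eps^{-1/3}\le\eps^{-1}$ and $\log(2+t)\ge\log2$.
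\end{remark}

\begin{remark}
In the model problems of \cite{LLS,LLSS}, the solution contains a term of size $\eps^2t^{-1/2}\log t$ along two rays. This suggests that \eqref{equ:decay} cannot persist when $\log t\gg1/\eps$. We do not prove this, and we make no claim about later times.
\end{remark}

\subsection{References}

For the nonlinearity $|\phi|^{p-1}\phi$ and even data, conditional asymptotic stability of the soliton is due to Krieger-Nakanishi-Schlag \cite{KNS} when $p>5$ and, locally in space, to Kowalczyk-Martel-Mu\~noz \cite{KMM} when $p>3$. There is no threshold resonance in those cases. For $p=3$ the closest work is \cite{LS2}, which builds on the study \cite{LS1} of the sine-Gordon kink and on the functional framework of Germain-Pusateri \cite{GP}. Palacios-Pusateri \cite{PP} control time averages of the local energy over exponentially long intervals, for data in the energy space.

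Two recent papers face related difficulties. Chen-Diebou-Kairzhan-Pusateri \cite{CDKP} treat a resonant localized source coupled to a quartic nonlinearity. They use smoothing estimates, dyadic decompositions in time, and interpolation. Polneau \cite{Pol} proves almost global decay for the cubic Schr\"odinger equation with a non-generic potential, without a low-frequency cancellation.

\subsection{Main difficulties}

This subsection is only motivation. The quadratic term in \eqref{equ:pert} contains a source of the form $\eps^2t^{-1}e^{2it}q(x)$, with $q$ localized. This source resonates with the linear flow at the frequencies $\pm\sqrt3$. As a result, one frequency derivative of the profile grows like $t^{1/2}$ in $L^2$, which is too fast to give the decay that the cubic term requires.

The remedy in \cite{LS2}, following \cite{GP}, is a norm with weights that degenerate at $\pm\sqrt3$, so that in effect only half a derivative is measured there. Since that norm singles out two frequencies, the cubic estimates must track the position of every input relative to them. This case analysis is the longest part of \cite{LS2}.

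Here we measure half a derivative at \emph{all} frequencies, in a translation invariant norm in the variable $\theta$ defined by $\xi=\sinh\theta$. Translations in $\theta$ correspond to Lorentz boosts. Their generator $Z=t\px+x\pt$ is a derivation, so products can be estimated in physical space.

\subsection{Overview of the proof}

An explicit isometry turns \eqref{equ:pert} into a flat Klein-Gordon equation coupled to an ODE (Section~\ref{sec:transformed}). The profile is placed in a space $X_t$, which is the Besov space $B^{1/2}_{2,\infty}$ in $\theta$ with an added $H^1$ bound of size $\jt^{1/2}$. We then prove three estimates, each with the loss of one logarithm:
\begin{itemize}
 \item[(1)] a bound in $X_t$ gives the decay rate $\jt^{-1/2}$ (Proposition~\ref{prop:decay});
 \item[(2)] any localized source of size $\jt^{-1}$ is acceptable in $X_t$, however it oscillates (Proposition~\ref{prop:quadratic});
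 \item[(3)] the cubic term is acceptable in $X_t$ (Proposition~\ref{prop:cubic}).
\end{itemize}
They lead to the inequality $M\lesssim\eps+M^2\log(2+T)+M^3\log^2(2+T)$ for the bootstrap quantity $M$. A shooting argument selects $d$.

Several ingredients are borrowed, although we prove what we use. Darboux transformations were applied to such problems in \cite{KMM,LS1,LS2}. The use of $Z$ goes back to Klainerman \cite{Kl}. Its relation to a fixed-time operator, and a variant of Lemma~\ref{lem:sobolev}, appear in Hayashi-Naumkin \cite{HN}. The summation in (1) is that of Brezis-Gallouet \cite{BG}. Estimate (2) rests on local smoothing in the form of Kenig-Ponce-Vega \cite{KPV}, which Chen-Pusateri \cite{CP} applied to weighted norms of profiles, and on an inequality familiar from the $p$-Laplacian \cite{Li}. The proof of (3) is nonlinear real interpolation in the sense of Tartar \cite{Ta}, carried out by hand. The shooting argument follows \cite{CMM,LS2}.

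\section{Preliminaries}

\subsection{Notation}

All implicit constants are absolute. We write $\jx=(1+x^2)^{1/2}$, $D=-i\px$, $\|\cdot\|_p=\|\cdot\|_{L^p(\bbR)}$, and
\[
 K(x):=\tanh(x), \qquad Z:=t\px+x\pt.
\]
The Fourier transform $\widehat F(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}F(x)\ud x$ is unitary, and $\|F\|_{H^1}=\|\jD F\|_2$. We use without comment that $[x,\jD]=iD\jD^{-1}$ is bounded on every $H^m$. For $t\ge0$ set
\[
 \|F\|_{\Sigma_t}:=\jt\|F\|_{H^1}+\|xF\|_{H^1}\simeq\bigl\|(\jt+|x|)(|F|+|\px F|)\bigr\|_2.
\]

\subsection{The rapidity variable}

For $g\in L^2(\bbR,\mathrm d\theta)$ define
\[
 U(t)g(x):=\frac1{\sqrt{2\pi}}\int_\bbR e^{i(t\cosh\theta+x\sinh\theta)}g(\theta)(\cosh\theta)^{\hf}\ud\theta, \qquad W(t):=\jD^{-1}U(t).
\]
The substitution $\xi=\sinh\theta$ shows that $U(t)=e^{it\jD}U(0)$ is unitary, with
\begin{equation}\label{equ:Uinv}
 U(t)^{-1}F(\theta)=(\cosh\theta)^{\hf}e^{-it\cosh\theta}\widehat F(\sinh\theta).
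\end{equation}
Let $B:=\partial_\theta-\hf\tanh\theta$, so that $\|g\|_{H^1}\simeq\|g\|_2+\|Bg\|_2$. Differentiating \eqref{equ:Uinv} gives
\begin{equation}\label{equ:BU}
 BU(t)^{-1}F=-U(t)^{-1}\bigl(t\px F+i\jD(xF)\bigr).
\end{equation}
Now take $F=U(t)g$ and apply $W(t)$. Since $\pt W=iU$, we find for time-independent $g$ that
\begin{equation}\label{equ:ZW}
 ZW(t)g=t\px W(t)g+ixU(t)g=-W(t)Bg.
\end{equation}
By density, these identities hold whenever $\jx F\in H^1$ and $g\in H^1$.

\begin{lemma}
For $t\ge0$,
\begin{align}
 \jt\|U(t)^{-1}F\|_2+\|U(t)^{-1}F\|_{H^1}&\lesssim\|F\|_{\Sigma_t}, \label{equ:lin1}\\
 \|W(t)g\|_{\Sigma_t}&\lesssim\jt\|g\|_2+\|g\|_{H^1}, \label{equ:lin2}\\
 \|\jx^{-1}\px W(t)g\|_2&\lesssim\jt^{-1}\|g\|_{H^1}. \label{equ:lin3}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{equ:BU}. For the other two, note that $\|W(t)g\|_{H^1}=\|g\|_2$, and that \eqref{equ:ZW} yields
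\[
 \|xU(t)g\|_2\le t\|g\|_2+\|Bg\|_2, \qquad t\|\jx^{-1}\px W(t)g\|_2\le\|g\|_2+\|Bg\|_2. \qedhere
\]
\end{proof}

\subsection{Decay estimates for the linear evolution}

We start from a Klainerman-Sobolev inequality in multiplicative form.

\begin{lemma}\label{lem:sobolev}
For $t\ge0$ we have $\jt\|W(t)g\|_\infty^2\lesssim\|g\|_2\|g\|_{H^1}$.
\end{lemma}
\begin{proof}
For $t\le1$ this is the embedding $H^1\subset L^\infty$. By density and reflection, it remains to bound $w:=W(t)g$ at a point $(t_0,x_0)$ with $t_0\ge1$ and $x_0\ge0$, for $g\in C_c^\infty$. The function $w$ is a free Klein-Gordon wave, Schwartz in $x$. The densities
\[
 e=e[w]:=\tfrac12\bigl(|w_t|^2+|w_x|^2+|w|^2\bigr), \qquad p:=\Re(w_t\bar w_x)
\]
satisfy $\pt e=\px p$, $|p|\le e-\hf|w|^2$, and $\int e\ud x=\|g\|_2^2$.

Put $x_1:=\max(x_0-t_0,0)$. Then $z:=tw_x+(x-x_1)w_t$ is again a free wave, and
\[
 \px\bigl(te+(x-x_1)p\bigr)=t\px e+(x-x_1)\pt e+p=\Re\bigl(\bar w_tz_t+\bar w_xz_x+\bar wz\bigr)-p.
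\]
Integrate this over $x\ge x_0$ at time $t_0$. As $|x_0-x_1|\le t_0$, we obtain
\[
 \frac{t_0}2|w(t_0,x_0)|^2\le2\|g\|_2\Bigl(\int_{x_0}^\infty e[z](t_0,x)\ud x\Bigr)^{\hf}+\|g\|_2^2.
\]
By the energy inequality to the right of a light ray, the last integral is at most $\int_{x_0-t_0}^\infty e[z](0,x)\ud x$. At time zero,
\[
 z=(x-x_1)w_t, \qquad z_x=w_t+(x-x_1)w_{tx}, \qquad z_t=w_x+(x-x_1)w_{tt},
\]
and $Zw$ obeys the same formulas with $x_1$ replaced by $0$. For $x\ge x_0-t_0$ we have $|x-x_1|\le|x|$, and therefore $e[z]\lesssim e[Zw]+e[w]$ there. Finally, $\int e[Zw]\ud x=\|Bg\|_2^2$ by \eqref{equ:ZW}.
\end{proof}

Profiles will be measured in the norm
\begin{equation}\label{equ:X}
 \|g\|_{X_t}:=\|g\|_2+\sup_{0<h\le1}h^{-\hf}\|g(\cdot+h)-g\|_2+\jt^{-\hf}\|g'\|_2.
\end{equation}
Clearly $\jt^{-1/2}\|g\|_{H^1}\lesssim\|g\|_{X_t}\lesssim\|g\|_{H^1}$. Fix $\eta\in C_c^\infty((0,1))$ with $\eta\ge0$ and $\int\eta=1$. For $1\le R\le\infty$ let
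\[
 J_Rg:=\int\eta(h)\,g(\cdot+h/R)\ud h, \qquad R_t:=\min(R,\jt).
\]
Thus $J_\infty$ is the identity, and each $J_R$ has norm at most one on $L^2$ and on $H^1$. For finite $R$ we have $(J_Rg)'=-R\int\eta'(h)\bigl(g(\cdot+h/R)-g\bigr)\ud h$. Hence
\begin{equation}\label{equ:mollify}
 \|g-J_Rg\|_2\le R^{-\hf}\|g\|_{X_t}, \qquad \|J_Rg\|_{H^1}\lesssim R_t^{\hf}\|g\|_{X_t}.
\end{equation}

\begin{proposition}\label{prop:decay}
For $t\ge0$ we have $\|W(t)g\|_\infty\lesssim\jt^{-1/2}\log(2+t)\|g\|_{X_t}$.
\end{proposition}
\begin{proof}
Choose $n\ge0$ with $2^n\le\jt<2^{n+1}$ and write
\[
 g=J_1g+\sum_{j=1}^n(J_{2^j}g-J_{2^{j-1}}g)+(g-J_{2^n}g).
\]
By \eqref{equ:mollify}, the product of the $L^2$ and $H^1$ norms of each of these $n+2$ terms is $\lesssim\|g\|_{X_t}^2$. Apply Lemma~\ref{lem:sobolev} to each term.
\end{proof}

\section{The Transformed Equation}\label{sec:transformed}

\subsection{Darboux transformations}

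Call an operator \emph{elementary} if it belongs to the real algebra generated by the identity, multiplication by $K$, and convolutions with real kernels $k$ such that $\jx k\in L^1$. Adjoints of elementary operators are elementary. Since $\jx^{\pm1}\lesssim\jap{x-y}\jap{y}^{\pm1}$, Young's inequality shows that elementary operators are bounded on $L^\infty$ and on $\jx^{\sigma}H^m$ for $\sigma\in\{-1,0,1\}$ and $m\in\{0,1,2\}$. In particular, they are bounded on $\Sigma_t$ uniformly in $t$.

\begin{lemma}\label{lem:darboux}
There is an elementary operator $\Omega$ such that $\Omega^*L=(1-\px^2)\Omega^*$, $\Omega^*Y_0=0$, and $\Omega\Omega^*$ is the orthogonal projection of $L^2$ onto $\{Y_0,Y_1\}^\perp$.
\end{lemma}
\begin{proof}
Let $\calD_j:=\px+jK$ and $\calD:=\calD_1\calD_2$. From $K'=1-K^2=\sech^2(x)$ we get
\[
 \calD_2^*\calD_2=L+3, \qquad \calD_2\calD_2^*=\calD_1^*\calD_1+3, \qquad \calD_1\calD_1^*=1-\px^2.
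\]
It follows that $\calD L=(1-\px^2)\calD$ and $\calD\calD^*=(1-\px^2)(4-\px^2)$. Therefore
\[
 \Omega:=\calD^*(1-\px)^{-1}(2-\px)^{-1}
\]
satisfies $\Omega^*L=(1-\px^2)\Omega^*$ and $\Omega^*\Omega=1$. So $\Omega\Omega^*$ projects onto the orthogonal complement of $\ker\Omega^*=\ker\calD$. The second order operator $\calD$ annihilates $Y_0$ and $Y_1$, and these span its kernel.

The operator $(1-\px)^{-1}(2-\px)^{-1}$ is convolution with the Lipschitz function $\kappa(x)=(e^x-e^{2x})\mathbf 1_{x<0}$. Since $\calD^*=\px^2-3K\px+3K^2-1$, we have
\[
 \Omega F=F+3(1-K)(\kappa'*F)+3(K^2-1)(\kappa*F).
\]
This shows that $\Omega$ is elementary.
\end{proof}

\subsection{Spectral decomposition}\label{subsec:decomposition}

Let $\calH$ be the space of real even pairs in $\jx^{-1}(H^2\times H^1)$. The free Klein-Gordon flow is a strongly continuous group on $\calH$. The map $\varphi\mapsto3Q^2\varphi+3Q\varphi^2+\varphi^3$ is Lipschitz on bounded subsets of $\jx^{-1}H^1$, and its value has norm $\lesssim(1+\|\varphi\|_\infty^2)\|\jx\varphi\|_{H^1}$ in that space. By Picard iteration and Gronwall's inequality, \eqref{equ:pert} is locally well-posed in $\calH$, and the solution continues as long as $\|\varphi(t)\|_\infty$ stays bounded.

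Let $\varphi$ be the solution determined by \eqref{equ:hyp} and \eqref{equ:data}, on an interval $[0,T]$. Set $v:=\Omega^*\varphi$ and $a:=\jap{Y_0,\varphi}$. As $\varphi$ is even, Lemma~\ref{lem:darboux} gives
\[
 \varphi=\Omega v+aY_0, \qquad (\pt^2-\px^2+1)v=\calQ+\calC,
\]
where
\[
 \calQ:=\Omega^*\Bigl(3Q\varphi^2+aY_0\bigl(\varphi^2+\varphi\,\Omega v+(\Omega v)^2\bigr)\Bigr), \qquad \calC:=\Omega^*\bigl((\Omega v)^3\bigr).
\]
Define the profile $f(t):=U(t)^{-1}(\pt v+i\jD v)$. Then $\pt f=U(t)^{-1}(\calQ+\calC)$, and since $v$ is real,
\begin{equation}\label{equ:duhamel}
 v(t)=\Im W(t)f(t), \qquad f=f(0)+\calI[\calQ]+\calI[\calC], \qquad \calI[F](t):=\int_0^tU(s)^{-1}F(s)\ud s.
\end{equation}
The data of $v$ are $(\Omega^*\varphi_0,\Omega^*\varphi_1)$, whatever the value of $d$. So \eqref{equ:lin1} gives
\begin{equation}\label{equ:f0}
 \|f(0)\|_{H^1}\lesssim\eps.
\end{equation}
Moreover $\jx\calQ$ and $\jx\calC$ lie in $C([0,T];H^1)$, so $f\in C^1([0,T];H^1)$ by \eqref{equ:BU}.

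Finally, $a=a_++a_-$, where $a_\pm:=\hf(a\pm\nu^{-1}\dot a)$ solve
\begin{equation}\label{equ:ode}
 \dot a_\pm=\pm\nu a_\pm\pm\frac{r}{2\nu}, \qquad r:=\jap{Y_0,3Q\varphi^2+\varphi^3}.
\end{equation}
By \eqref{equ:hyp} and \eqref{equ:data}, we have $a_+(0)=d$ and $|a_-(0)|\lesssim\eps$.

\section{Bootstrap Setup and Basic Bounds}

The quantity to be controlled is
\[
 M(T):=\sup_{0\le t\le T}\Bigl(\|f(t)\|_{X_t}+\jt^{\hf}\|v(t)\|_\infty+\jt^{\hf}|a(t)|\Bigr).
\]
It is finite and depends continuously on $T$.

\begin{proposition}[Main bootstrap bound]\label{prop:bootstrap}
For an absolute constant $C_0\ge1$ the following holds. Suppose that $\varphi$ exists on $[0,T]$ and that $|a_+(t)|\le\eps\jt^{-1/2}$ there. Then $M(0)\le C_0\eps$. If in addition $M:=M(T)\le1$, then
\[
 M\le C_0\bigl(\eps+\Lambda M^2+\Lambda^2M^3\bigr), \qquad \Lambda:=\log(2+T).
\]
\end{proposition}

The proof is completed in Section~\ref{sec:conclusion}. Until then we assume that $0<M\le1$ and $0\le t\le T$.

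\begin{lemma}
We have
\begin{align}
 \|\varphi(t)\|_\infty&\lesssim M\jt^{-\hf}, \label{equ:basic1}\\
 |r(t)|+\|\jx\calQ(t)\|_{H^1}&\lesssim M^2\jt^{-1}, \label{equ:basic2}\\
 \jt\|\pt f(t)\|_2+\|\pt f(t)\|_{H^1}&\lesssim M^2. \label{equ:basic3}
\end{align}
\end{lemma}
\begin{proof}
The bounds for $\varphi$ and $r$ hold because $\Omega$ is bounded on $L^\infty$. By \eqref{equ:lin3},
\[
 \|\jx^{-1}v\|_{H^1}\lesssim\|v\|_\infty+\jt^{-1}\|f\|_{H^1}\lesssim M\jt^{-\hf}.
\]
The same bound follows for $\jx^{-1}\Omega v$ and $\jx^{-1}\varphi$. Since $H^1$ is an algebra and $Q$, $Y_0$ are Schwartz functions, we obtain \eqref{equ:basic2}. In particular $\|\calQ\|_{\Sigma_t}\lesssim M^2$. Next, \eqref{equ:lin2} gives $\|v\|_{\Sigma_t}\lesssim M\jt$, so that $\|\calC\|_{\Sigma_t}\lesssim\|v\|_\infty^2\|v\|_{\Sigma_t}\lesssim M^3$. Now \eqref{equ:basic3} follows from \eqref{equ:lin1}.
\end{proof}

\section{Estimates for the Localized Interactions}

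The only information about $\calQ$ that we need is its size \eqref{equ:basic2}.

\begin{proposition}\label{prop:quadratic}
If $\|\jx F(s)\|_{H^1}\le\js^{-1}$ for $0\le s\le t$, then
\[
 \|\calI[F](t)\|_{X_t}+\jt^{\hf}\|W(t)\calI[F](t)\|_\infty\lesssim\log(2+t).
\]
\end{proposition}

The proof uses two simple inequalities.

\begin{lemma}
For $g\in H^1$, $h>0$, and any bounded interval $I$,
\begin{align}
 \|g(\cdot+h)-g\|_2^2&\le4h\|gg'\|_1, \label{equ:half}\\
 \Bigl\||\tanh\theta|^{\hf}\int_IU(s)^{-1}F(s)\ud s\Bigr\|_2&\lesssim\|\jx F\|_{L^2(I\times\bbR)}. \label{equ:smoothing}
\end{align}
\end{lemma}
\begin{proof}
For complex numbers $y,z$,
\[
 \Re\bigl((|y|y-|z|z)(\bar y-\bar z)\bigr)=\tfrac12(|y|+|z|)\bigl(|y-z|^2+(|y|-|z|)^2\bigr)\ge\tfrac12|y-z|^3.
\]
Thus $|y-z|^2\le2\bigl||y|y-|z|z\bigr|$. Since $|(|g|g)'|\le2|gg'|$, we get
\[
 |g(\theta+h)-g(\theta)|^2\le4\int_\theta^{\theta+h}|gg'|.
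\]
Integration in $\theta$ gives \eqref{equ:half}.

By \eqref{equ:Uinv} and Minkowski's inequality, the left side of \eqref{equ:smoothing} is at most
\[
 \int_\bbR\Bigl(\int_\bbR\Bigl|\int_Ie^{-is\cosh\theta}F(s,x)\ud s\Bigr|^2|\sinh\theta|\ud\theta\Bigr)^{\hf}\ud x.
\]
Take $\cosh\theta$ as the variable on each half-line and use Plancherel's theorem in $s$. This bounds the expression by a constant times $\int\|F(\cdot,x)\|_{L^2(I)}\ud x$. The Cauchy-Schwarz inequality in $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Since $W(t)U(s)^{-1}=W(t-s)U(0)^{-1}$, Lemma~\ref{lem:sobolev} and \eqref{equ:lin1} give
\[
 \|W(t)\calI[F](t)\|_\infty\lesssim\int_0^t\jap{t-s}^{-\hf}\js^{-1}\ud s\lesssim\jt^{-\hf}\log(2+t).
\]

For the $X_t$ bound, split $[0,t]$ into the intervals $I=[0,t]\cap[S-1,2S-1)$, where $S\in\{1,2,4,\dots\}$ and $S\le1+t$. There are $O(\log(2+t))$ of them, and $\js\simeq S$ on $I$. So it suffices to prove $\|g\|_{X_t}\lesssim1$ for $g:=\int_IU(s)^{-1}F(s)\ud s$.

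Clearly $\|g\|_2\lesssim1$. By \eqref{equ:BU} we have $g'=g_1+\tanh(\theta)\,g_2$, where
\[
 g_1:=\tfrac12\tanh(\theta)\,g-i\int_IU(s)^{-1}\jD(xF)\ud s, \qquad g_2:=-i\int_IU(s)^{-1}\bigl(s\jD F\bigr)\ud s.
\]
Here $\|g_1\|_2\lesssim1$, while \eqref{equ:smoothing} gives
\[
 \bigl\||\tanh\theta|^{\hf}g\bigr\|_2\lesssim S^{-\hf}, \qquad \bigl\||\tanh\theta|^{\hf}g_2\bigr\|_2\lesssim S^{\hf}.
\]
Hence $\|g'\|_2\lesssim S^{1/2}\lesssim\jt^{1/2}$, and $\|gg'\|_1\lesssim1+S^{-1/2}S^{1/2}\lesssim1$ by Cauchy-Schwarz. Together with \eqref{equ:half}, this bounds all three terms of \eqref{equ:X}.
\end{proof}

\section{Estimates for the Cubic Interactions}

This section is devoted to the following bound.

\begin{proposition}\label{prop:cubic}
We have $\|\calI[\calC](t)\|_{X_t}\lesssim M^3\log(2+t)$.
\end{proposition}

\subsection{An algebra of space-time functions}

The next definition is the counterpart of \eqref{equ:mollify} in physical space. It is normalized so as to apply to $\jt^{1/2}v$.

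\begin{definition}
A real function $u$ on $[0,T]\times\bbR$ is \emph{$A$-admissible} if there are real functions $u_R$, $1\le R\le\infty$, with $u_\infty=u$ and $\jx u_R\in C([0,T];H^1)\cap C^1([0,T];L^2)$, such that for all $t$ and $R$,
\begin{align}
 \|u_R\|_\infty&\le A, \tag{A1}\label{A1}\\
 \|u-u_R\|_2&\le A\jt^{\hf}R^{-\hf}, \tag{A2}\label{A2}\\
 \|Zu_R\|_2+\|\pt u_R\|_2&\le A\jt^{\hf}R_t^{\hf}, \tag{A3}\label{A3}\\
 \|(\jt+|x|)u_R\|_2&\le A\jt^{\thf}. \tag{A4}\label{A4}
\end{align}
\end{definition}

\begin{lemma}\label{lem:algebra}
Let $u$ be $A$-admissible and let $\tilde u$ be $\tilde A$-admissible. Then $u\tilde u$ is $2A\tilde A$-admissible, and $\Omega u$, $\Omega^*u$ are $CA$-admissible for an absolute constant $C$.
\end{lemma}
\begin{proof}
For the product use the family $u_R\tilde u_R$. The required bounds follow from the Leibniz rule and the identity $u\tilde u-u_R\tilde u_R=(u-u_R)\tilde u+u_R(\tilde u-\tilde u_R)$. Note that \eqref{A4} is needed for only one of the two factors.

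It remains to treat the generators of the elementary operators. For a convolution use the family $k*u_R$. Young's inequality applies, because
\[
 x(k*u_R)=k*(xu_R)+(xk)*u_R, \qquad Z(k*u_R)=k*Zu_R+(xk)*\pt u_R.
\]
For multiplication by $K$ use the family $K_Ru_R$, where
\[
 K_R(t,x):=\tanh(\lambda x), \qquad \lambda:=(1+t/R)^{-1}.
\]
The function $K_R$ is smooth with bounded derivatives, $|K_R|\le1$, and $K_\infty=K$. By the argument for products, we need only check \eqref{A2} and \eqref{A3} for $K_R$, with $A\lesssim1$. First,
\[
 \|K-K_R\|_2^2\le\|K-K_R\|_1=2(\lambda^{-1}-1)\int_0^\infty(1-\tanh x)\ud x\lesssim t/R.
\]
Second, $t\lambda\le R_t$ and $|\dot\lambda|\le\lambda^2$, so by scaling
\[
 \|t\px K_R\|_2\lesssim t\lambda^{\hf}\le\jt^{\hf}R_t^{\hf}, \qquad \|\jx\pt K_R\|_2\le\lambda^2\|\jx x\sech^2(\lambda x)\|_2\lesssim\lambda^{-\hf}\lesssim\jt^{\hf}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:v}
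The function $\jt^{1/2}v$ is $CM$-admissible for an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $v_R(t):=\Im W(t)J_Rf(t)$. These functions have the required regularity, by \eqref{equ:ZW} and because $f\in C^1([0,T];H^1)$. From \eqref{equ:mollify} and \eqref{equ:lin2},
\[
 \|v-v_R\|_2\le MR^{-\hf}, \qquad \|(\jt+|x|)v_R\|_2\lesssim M\jt.
\]
Put $\rho_R:=W(t)J_R\pt f$. Then $\|\jx\rho_R\|_2\lesssim M^2$ by \eqref{equ:lin2} and \eqref{equ:basic3}. By \eqref{equ:ZW},
\[
 \pt v_R=\Im\bigl(iU(t)J_Rf+\rho_R\bigr), \qquad Zv_R=\Im\bigl(-W(t)BJ_Rf+x\rho_R\bigr).
\]
So \eqref{equ:mollify} gives $\|Zv_R\|_2+\|\pt v_R\|_2\lesssim MR_t^{1/2}$. It follows that $w_R:=\jt^{1/2}v_R$ satisfies \eqref{A2}--\eqref{A4} with $A\lesssim M$. Indeed, when $Z$ or $\pt$ falls on $\jt^{1/2}$, the resulting term has norm at most $\jt^{-1/2}\|\jx v_R\|_2\lesssim M\jt^{1/2}$.

To arrange \eqref{A1} we truncate. Fix a real $\beta\in C_c^\infty(\bbR)$ with $\beta(y)=y$ for $|y|\le1$, and set $u_R:=M\beta(w_R/M)$. Then $|u_R|\lesssim M$, and $u_\infty=\jt^{1/2}v$ because $|w_\infty|\le M$. As $\beta$ is Lipschitz and $\beta(0)=0$, the bounds \eqref{A2}--\eqref{A4} pass from $w_R$ to $u_R$ up to a constant. The regularity is preserved by the chain rule.
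\end{proof}

\subsection{The Duhamel integral}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
By Lemmas~\ref{lem:algebra} and \ref{lem:v}, the function
\[
 u:=\jt^{\thf}\calC=\Omega^*\bigl((\Omega\jt^{\hf}v)^3\bigr)
\]
is $A$-admissible with $A\lesssim M^3$. Let $u_R$ be a corresponding family and put $F_R(s):=\js^{-3/2}u_R(s)$. For $0\le s\le t$, the bounds \eqref{A2}--\eqref{A4} imply
\[
 \|F_R\|_2\le\frac{A}{\js}, \qquad \|\calC-F_R\|_2\le\frac{AR^{-\hf}}{\js}, \qquad \|ZF_R\|_2\lesssim\frac{AR_t^{\hf}}{\js}, \qquad \|xF_R\|_2\le A.
\]
Write $g_R:=\calI[F_R](t)$, so that $g:=g_\infty=\calI[\calC](t)$. Since $\partial_sU(s)^{-1}=-iU(s)^{-1}\jD$, identity \eqref{equ:BU} can be restated as
\[
 BU(s)^{-1}F_R=\partial_s\bigl(U(s)^{-1}(xF_R)\bigr)-U(s)^{-1}ZF_R.
\]
Integrating in $s$, and setting $A_t:=A\log(2+t)$, we conclude that
\[
 \|g_R\|_2\lesssim A_t, \qquad \|g-g_R\|_2\lesssim A_tR^{-\hf}, \qquad \|g_R'\|_2\lesssim A_tR_t^{\hf}.
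\]
The choice $R=\infty$ bounds the first and last terms of \eqref{equ:X}. For the middle term take $R=1/h$:
\[
 \|g(\cdot+h)-g\|_2\le2\|g-g_R\|_2+h\|g_R'\|_2\lesssim A_th^{\hf}. \qedhere
\]
\end{proof}

\section{Conclusion of the Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:bootstrap}]
The bound $M(0)\lesssim\eps$ follows from \eqref{equ:f0}, Lemma~\ref{lem:sobolev}, and $|a_\pm(0)|\lesssim\eps$. Now let $0<M\le1$, the case $M=0$ being trivial. Consider the three terms of $f$ in \eqref{equ:duhamel}. For $f(0)$ use \eqref{equ:f0} and Lemma~\ref{lem:sobolev}. For $\calI[\calQ]$ use \eqref{equ:basic2} and Proposition~\ref{prop:quadratic}. For $\calI[\calC]$ use Propositions~\ref{prop:cubic} and \ref{prop:decay}. The result is
\[
 \|f(t)\|_{X_t}+\jt^{\hf}\|v(t)\|_\infty\lesssim\eps+\Lambda M^2+\Lambda^2M^3.
\]
By \eqref{equ:ode} and \eqref{equ:basic2},
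\[
 |a_-(t)|\lesssim e^{-\nu t}\eps+M^2\int_0^te^{-\nu(t-s)}\js^{-1}\ud s\lesssim(\eps+M^2)\jt^{-1}.
\]
The hypothesis on $a_+$ accounts for the rest of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c>0$ with $18C_0^2c+108C_0^3c^2\le1$, and let $T_*:=\exp(c/\eps)$. Take $\eps_0$ so small that $3C_0\eps\le1$ and $\log(2+T_*)\le2c/\eps$ for all $\eps\le\eps_0$. Put $\delta:=\eps^{3/2}$. For $d\in[-\delta,\delta]$ consider
\[
 b(t):=\jt^{\hf}a_+(t), \qquad b(0)=d.
\]

Suppose that the solution exists on $[0,T]$ with $T\le T_*$, and that $|b|\le\delta$ there. By Proposition~\ref{prop:bootstrap} and the choice of $c$, for every $T'\le T$ the inequality $M(T')\le3C_0\eps$ implies $M(T')\le2C_0\eps$. Since $M(0)\le C_0\eps$, continuity gives $M(T)\le2C_0\eps$. Then \eqref{equ:basic1} and \eqref{equ:basic2} yield
\begin{equation}\label{equ:trapped}
 \|\varphi(t)\|_\infty\lesssim\eps\jt^{-\hf}, \qquad |r(t)|\lesssim\eps^2\jt^{-1}, \qquad 0\le t\le T.
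\end{equation}

Let $E_\pm$ be the set of $d\in[-\delta,\delta]$ such that $|b|$ attains the value $\delta$ at some time in $[0,T_*)$ within the lifespan of the solution, and $b(T)=\pm\delta$ at the first such time $T$. These two sets are disjoint, and $\pm\delta\in E_\pm$. For $d\in E_\pm$, \eqref{equ:ode} and \eqref{equ:trapped} give
\[
 \pm\dot b(T)=\Bigl(\nu+\frac{T}{2\jap{T}^2}\Bigr)\delta\pm\frac{\jap{T}^{\hf}r(T)}{2\nu}\ge\nu\eps^{\thf}-C\eps^2>0,
\]
if $\eps_0$ is small enough. Hence there is $T'\in(T,T_*)$ such that $\pm b>-\delta$ on $[0,T']$ and $\pm b(T')>\delta$. By continuous dependence on the data, these two properties persist for nearby $d$, and they force $d\in E_\pm$. So $E_+$ and $E_-$ are relatively open.

As $[-\delta,\delta]$ is connected, some $d$ belongs to neither set. For this $d$ we have $|b(t)|<\delta$ at every time $t<T_*$ at which the solution exists. By \eqref{equ:trapped} and the continuation criterion of Subsection~\ref{subsec:decomposition}, the solution exists on all of $[0,T_*]$. The first bound in \eqref{equ:trapped}, with $T=T_*$, is \eqref{equ:decay}.
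\end{proof}

\end{document}
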